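\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\lD}{\mathbb{D}}
\newcommand{\lE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\cDbl}{\mathcal{D}\mathit{bl}}
\newcommand{\fDblf}{\mathfrak{Dbl}_{\mathbf{f}}}
\newcommand{\fBicat}{\mathfrak{Bicat}}
\newcommand{\hto}{\nrightarrow}
\newcommand{\ep}{\varepsilon}
\newcommand{\ten}{\otimes}

\title[Monoidal bicategories from coherence for companions]
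{Symmetric monoidal bicategories from a coherence theorem for companions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wester Hansen and Shulman proved that monoidal, braided, and symmetric double
categories with enough companions give rise to bicategories of the same kinds,
and that the construction is a functor of locally cubical bicategories. We give
a short proof of their theorem, in all its lax, colax, and strong versions. The
companions in a double category form a bicategory in which any two parallel
2-cells are equal, and every monoidal coherence equation that the theorem
requires is the image of an equation in such a bicategory. None of these
equations, therefore, has to be checked individually.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Rings and bimodules, sets and spans, and categories and profunctors all form
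symmetric monoidal bicategories, but proving this from the definition is a long
job. The usual remedy is to remember the homomorphisms, functions, or functors as
well. One then has a \emph{double} category $\lD$, whose monoidal constraints are
tight isomorphisms subject only to the axioms of an ordinary monoidal category.
If the constraints have \emph{companions}, they can be turned into 1-cells of the
loose bicategory $\cL(\lD)$. This method was proposed
in~\cite[Appendix~B]{Shu08} and carried out by Garner and Gurski~\cite{GG09} and
by Shulman~\cite{Shu10}. Wester Hansen and Shulman~\cite{WHS19} give it the
following form.

\begin{thm}\label{thm:objects}
Let $\lD$ be a monoidal, braided monoidal, or symmetric monoidal double category
whose constraints\footnote{The inverse constraints are included. In~\cite{WHS19}
this is expressed by asking the constraints to be equivalences in the 2-category
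$\fDblf$.} have loosely strong companions. Then $\cL(\lD)$ is a monoidal, braided
monoidal, or symmetric monoidal bicategory, respectively.
\end{thm}

The main result of~\cite{WHS19} is that the construction also acts on monoidal
functors and transformations, and respects their composition. To state it, let
$\fDblf$ consist of the double categories, their functors, and the
transformations with loosely strong companions. Let $\cX$ stand for ``monoidal'',
``braided'', ``sylleptic'', or ``symmetric''. Let $v,w\in\{l,c,p\}$ record
whether the functors and the transformations, respectively, are lax, colax, or
strong monoidal.

\begin{thm}\label{thm:main}
For all $\cX$, $v$, and $w$, the functor $\cL\colon\fDblf\to\fBicat$ lifts to a
functor of locally cubical bicategories
\[ \cX_{vw}\fDblf\longrightarrow\cX_{vw}\fBicat. \]
\end{thm}

The proof in~\cite{WHS19} has three stages. A calculus of canonical isomorphisms
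$\theta$ between companions is used to make $\cL$ a functor of locally cubical
bicategories. All the monoidal notions are then redefined inside an arbitrary
1-strict locally cubical bicategory with products. Finally, every 1-strict
product-preserving functor is shown to transport them. Such a functor preserves
composites of 2-cells only up to isomorphism, so in the last stage each datum and
each axiom must be corrected by its constraints.

In this paper we give a shorter proof, in which structure is only ever moved
along \emph{strict} maps. It rests on two observations. The first is that the
companions in $\lD$ are the 1-cells of a bicategory $\cC(\lD)$ in which parallel
2-cells are equal, and that there is a strict functor $\cC(\lD)\to\cL(\lD)$ which
is the identity on objects. The axioms for monoidal bicategories and their
morphisms are indexed by tuples of \emph{objects}. Once the data are known to
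restrict to $\cC(\lD)$, every instance of every axiom is the image of an equation
there, and so holds. The second observation is that companions need not be chosen
until the very end. If each monoidal double category, functor, and transformation
carries its own companions, then the construction preserves composition on the
nose, and the constraints created by the final choice are uniquely determined.
All that is left to calculate is a handful of identities between 2-cells of a
double category, none of which involves a tensor product.

The ingredients have a history. The idea of verifying the axioms of a monoidal
bicategory by the uniqueness of $\theta$ comes from~\cite{Shu10}; see
also~\cite{GG09}. Paoli and Pronk~\cite[Definition~6.8]{PP12} assemble companion
pairs into a double category, of which $\cC(\lD)$ is a bicategorical relative.
Gambino, Garner, and Vasilakopoulou~\cite[\S\S2--3]{GGV24} and
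Patterson~\cite{Pat24} shorten such arguments by using the universal property of
companions, and by viewing a lifted transformation as a companion in its own
right; our Definition~\ref{def:lift} is taken from that point of view. Most of
our preliminary lemmas thus appear in some form in these papers, although we
prove all of them. Postponing choices is the device behind Makkai's
anafunctors~\cite{Mak96}. What we add is the coherence theorem,
Theorem~\ref{thm:coherence}, and the deduction of Theorem~\ref{thm:main} from it.
A remark at the end of~\cite[\S3]{WHS19} suggests that some such coherence
theorem should hold, and warns that the naive statement is false.

\begin{rmk}\label{rmk:scope}
From~\cite{WHS19} we take only definitions, including those of the cells of
$\cX_{vw}\fBicat$ and the formulas for composing them. The wording of
Theorem~\ref{thm:main} presupposes that these formulas make \emph{all} monoidal
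bicategories into a locally cubical bicategory. That background fact, which does
not mention $\cL$ or companions, is found in~\cite{GG09}, and its variants
in~\cite[\S5]{WHS19}. We neither reprove it nor use it: every composite and
constraint cell of the target that enters into the theorem is shown below to be
well defined.
\end{rmk}

The paper is arranged as follows. In \S\ref{sec:dbl} we fix notation for double
categories, and in \S\ref{sec:comp} we construct $\cC(\lD)$. In \S\ref{sec:lifts}
we lift tight transformations and prove the coherence theorem. Both theorems
above are deduced in \S\ref{sec:monoidal}, and \S\ref{sec:examples} contains two
illustrations.

\section{Monoidal double categories}\label{sec:dbl}

We begin by recalling the definitions that we need, in the notation
of~\cite{WHS19}. A general reference is~\cite{GP99}.

A \textbf{(pseudo) double category} $\lD$ has a category $\lD_0$ of objects and
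\textbf{tight 1-cells}, a category $\lD_1$ of \textbf{loose 1-cells}
$M\colon A\hto B$ and \textbf{2-cells}, source and target functors
$S,T\colon\lD_1\to\lD_0$, a unit functor $U\colon\lD_0\to\lD_1$, and a loose
composition functor $\odot$. Loose composition is associative and unital up to
coherent globular natural isomorphisms. Here a 2-cell $\xi$ is said to lie
\textbf{over} $(S\xi,T\xi)$, and is \textbf{globular} if it lies over identities.
The objects, loose 1-cells, and globular 2-cells form the \textbf{loose
bicategory} $\cL(\lD)$.

We write $N\odot M$ for ``$N$ after $M$'' and $\circ$ for composition in $\lD_1$,
and we abbreviate $1_M$ to $M$ inside a loose composite. Since every double
category is equivalent to a strict one~\cite[\S7]{GP99}, we follow the custom of
leaving the associativity and unit isomorphisms of $\odot$ out of calculations.
Thus $U_g\odot\xi=\xi=\xi\odot U_f$ when $\xi$ lies over $(f,g)$. Our other rule
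of calculation is the interchange law, that is, the functoriality of $\odot$.

A \textbf{functor} $F\colon\lD\to\lE$ consists of functors $F_0$ and $F_1$
commuting with $S$ and $T$, and globular natural isomorphisms
$F_\odot\colon FN\odot FM\to F(N\odot M)$ and $F_U\colon U_{FA}\to FU_A$
satisfying the axioms of a pseudofunctor. It restricts to a functor $\cL(F)$ of
bicategories, by which we always mean a pseudofunctor. A \textbf{tight
transformation} $\alpha\colon F\to G$ consists of natural transformations
$F_0\to G_0$ and $F_1\to G_1$ such that $\alpha_M$ lies over
$(\alpha_A,\alpha_B)$ for each $M\colon A\hto B$, and
\begin{equation}\label{eq:transf}
\alpha_{N\odot M}\circ F_\odot=G_\odot\circ(\alpha_N\odot\alpha_M),
\qquad
\alpha_{U_A}\circ F_U=G_U\circ U_{\alpha_A}.
\end{equation}
These form a strict 2-category $\cDbl$ with finite products.

\begin{defn}
A \textbf{monoidal}, \textbf{braided}, or \textbf{symmetric double category} is a
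pseudomonoid of that kind in $\cDbl$. Lax, colax, and strong \textbf{monoidal
functors} (braided where appropriate) and \textbf{monoidal transformations} are
the corresponding 1-cells and 2-cells between pseudomonoids.
\end{defn}

In other words, one reads the usual definitions for monoidal categories in
$\cDbl$. In particular $\lD_0$ and $\lD_1$ are monoidal categories, and an
equation between tight transformations can be tested in these two.

\section{The bicategory of companions}\label{sec:comp}

A companion, in the sense of~\cite{GP04}, is a loose 1-cell that represents a
tight one. It is essential for us that the 2-cell exhibiting it be kept as part
of the data.

\begin{defn}
A \textbf{companion pair} from $A$ to $B$ is a triple $(f,M,\ep)$, as on the left
below, for which there is a 2-cell $\eta$ as on the right with
$\ep\circ\eta=U_f$ and $\ep\odot\eta=1_M$.
\[
\begin{tikzcd}
A \ar[r,"M"] \ar[d,"f"'] \ar[dr,phantom,"\Downarrow\ep"] & B \ar[d,equal]\\
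B \ar[r,"U_B"'] & B
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}
A \ar[r,"U_A"] \ar[d,equal] \ar[dr,phantom,"\Downarrow\eta"] & A \ar[d,"f"]\\
A \ar[r,"M"'] & B
\end{tikzcd}
\]
We call $(M,\ep)$ a \textbf{companion} of $f$. We often denote the whole triple
by $M$, and its 2-cells by $\ep_M$ and $\eta_M$.
\end{defn}

One instance of interchange will be used repeatedly. If $\xi\colon Q\to Q'$ has
$S\xi=1_B$, then
\begin{equation}\label{eq:slide}
(Q'\odot\ep)\circ(\xi\odot M)=\xi\odot\ep=\xi\circ(Q\odot\ep).
\end{equation}

\begin{lem}\label{lem:univ}
Let $(f,M,\ep)$ be a companion pair from $A$ to $B$, and let $P\colon A\hto C$
and $Q\colon B\hto C$. Then $x\mapsto(Q\odot\ep)\circ x$ is a bijection from the
globular 2-cells $P\to Q\odot M$ to the 2-cells $P\to Q$ over $(f,1_C)$.
\end{lem}
\begin{proof}
The inverse is $\xi\mapsto\xi\odot\eta$, since by interchange
\begin{gather*}
(Q\odot\ep)\circ(\xi\odot\eta)=\xi\odot U_f=\xi,\\
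\bigl((Q\odot\ep)\circ x\bigr)\odot\eta=(Q\odot\ep\odot\eta)\circ x=x.\qedhere
\end{gather*}
\end{proof}

\begin{prop}\label{prop:C}
There is a bicategory $\cC(\lD)$ whose objects are those of $\lD$, whose 1-cells
are the companion pairs, and whose 2-cells $(f,M,\ep)\to(f',M',\ep')$ are the
globular 2-cells $x\colon M\to M'$ with $\ep'\circ x=\ep$. Forgetting $f$ and
$\ep$ gives a strict functor $J\colon\cC(\lD)\to\cL(\lD)$.

There is exactly one 2-cell $(f,M,\ep)\to(f',M',\ep')$ if $f=f'$, and none
otherwise. In particular, parallel 2-cells of $\cC(\lD)$ are equal, and all its
2-cells are invertible.
\end{prop}
\begin{proof}
Applying $S$ to $\ep'\circ x=\ep$ gives $f'=f$. When $f=f'$,
Lemma~\ref{lem:univ} with $Q=U_B$ gives a unique $x$. This proves the second
paragraph.

The identity of $A$ is $(1_A,U_A,1_{U_A})$. The composite of $(f,M,\ep_M)$ and
$(g,N,\ep_N)$ is $(gf,N\odot M,\ep_{N\odot M})$, where
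\[
\ep_{N\odot M}=\ep_N\circ(N\odot\ep_M),\qquad
\eta_{N\odot M}=(\eta_N\odot M)\circ\eta_M.
\]
It is a companion pair because, by~\eqref{eq:slide} and interchange,
\begin{align*}
\ep_{N\odot M}\circ\eta_{N\odot M}
  &=\ep_N\circ\eta_N\circ\ep_M\circ\eta_M=U_{gf},\\
\ep_{N\odot M}\odot\eta_{N\odot M}
  &=(\ep_N\odot\eta_N\odot M)\circ(N\odot\ep_M\odot\eta_M)=1.
\end{align*}
The 2-cells are clearly closed under $\circ$. They are closed under $\odot$
because, for 2-cells $x\colon M\to M'$ and $y\colon N\to N'$ of $\cC(\lD)$,
\[
\ep_{N'\odot M'}\circ(y\odot x)=\ep_{N'}\circ(y\odot\ep_M)
=\ep_{N'}\circ y\circ(N\odot\ep_M)=\ep_{N\odot M}.
\]
Both bracketings of $P\odot N\odot M$ receive the 2-cell
$\ep_P\circ(P\odot\ep_N)\circ(P\odot N\odot\ep_M)$, and both $U_B\odot M$ and
$M\odot U_A$ receive $\ep_M$. With the suppressed isomorphisms restored, this
says that the associators and unitors of $\cL(\lD)$ are 2-cells of $\cC(\lD)$.
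The bicategory axioms hold since parallel 2-cells are equal.
\end{proof}

The 2-cells of $\cC(\lD)$ are the isomorphisms called $\theta$
in~\cite{Shu10,WHS19}.

\begin{eg}\label{eg:centre}
In the double category of rings and bimodules, each central unit $z$ of a ring
$A$ gives a companion pair $(1_A,A,z)$, whose $\ep$ is multiplication by $z$. The
unique 2-cell $(1_A,A,z)\to(1_A,A,1)$ is also multiplication by $z$. So two
2-cells of $\cC(\lD)$ can have parallel but unequal images in $\cL(\lD)$. This is
why the naive coherence statement fails, and why we shall form our diagrams in
$\cC(\lD)$.
\end{eg}

\begin{prop}\label{prop:CF}
A functor $F\colon\lD\to\lE$ induces a functor
$\cC(F)\colon\cC(\lD)\to\cC(\lE)$ with $J\,\cC(F)=\cL(F)\,J$. This assignment
strictly preserves composites, identities, and finite products.
\end{prop}
\begin{proof}
Send $(f,M,\ep)$ to $(Ff,FM,\ep_{FM})$, where $\ep_{FM}=F_U^{-1}\circ F\ep$. The
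naturality of $F_\odot$ and the unit axioms for $F$ give
\begin{equation}\label{eq:Fep}
F(Q\odot\ep)\circ F_\odot=FQ\odot\ep_{FM},\qquad
F(\ep\odot\xi)\circ F_\odot=\ep_{FM}\odot F\xi
\end{equation}
for any loose 1-cell $Q$ out of $B$ and any 2-cell $\xi$ with $T\xi=f$. Put
$\eta_{FM}=F\eta\circ F_U$. Then $\ep_{FM}\circ\eta_{FM}=U_{Ff}$ by the
naturality of $F_U$, and
\[
\ep_{FM}\odot\eta_{FM}=F(\ep\odot\eta)\circ F_\odot\circ(FM\odot F_U)=1
\]
by~\eqref{eq:Fep} and a unit axiom. So we have a companion pair.

If $\ep'\circ x=\ep$, then $\ep_{FM'}\circ Fx=\ep_{FM}$. The constraints of $F$
are 2-cells of $\cC(\lE)$, since $\ep_{FU_A}\circ F_U=1$ and,
by~\eqref{eq:Fep},
\[
\ep_{F(N\odot M)}\circ F_\odot=\ep_{FN}\circ F(N\odot\ep_M)\circ F_\odot
=\ep_{FN}\circ(FN\odot\ep_{FM})=\ep_{FN\odot FM}.
\]
The functor axioms are automatic. Composites are preserved because
$(GF)_U=G(F_U)\circ G_U$, identities are evidently preserved, and companion pairs
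in a product are given componentwise.
\end{proof}

\section{From tight transformations to pseudonatural ones}\label{sec:lifts}

We next carry tight transformations over to loose bicategories. Recall that an
oplax transformation $p\colon\cL(F)\to\cL(G)$ has 1-cell components
$p_A\colon FA\hto GA$ and globular 2-cell components
$p_M\colon p_B\odot FM\to GM\odot p_A$. It is pseudonatural if every $p_M$ is
invertible.

\begin{defn}\label{def:lift}
A \textbf{lift} of a tight transformation $\alpha\colon F\to G\colon\lD\to\lE$ is
an oplax transformation $p\colon\cL(F)\to\cL(G)$, together with 2-cells $\ep_A$
making each $(\alpha_A,p_A,\ep_A)$ a companion pair, such that
\begin{equation}\label{eq:lift}
(GM\odot\ep_A)\circ p_M=\ep_B\odot\alpha_M
\qquad\text{for all }M\colon A\hto B.
\end{equation}
\end{defn}

\begin{lem}\label{lem:exist}
Any choice of companions $(p_A,\ep_A)$ of the $\alpha_A$ extends uniquely to a
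lift of $\alpha$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:univ}, equation~\eqref{eq:lift} has the unique solution
$p_M=\ep_B\odot\alpha_M\odot\eta_A$. For $M,M'\colon A\hto B$, a globular
$x\colon M\to M'$, and $N\colon B\hto C$, the axioms of an oplax transformation
read
\begin{align*}
(Gx\odot p_A)\circ p_M&=p_{M'}\circ(p_B\odot Fx),\\
(G_\odot\odot p_A)\circ(GN\odot p_M)\circ(p_N\odot FM)
  &=p_{N\odot M}\circ(p_C\odot F_\odot),\\
G_U\odot p_A&=p_{U_A}\circ(p_A\odot F_U).
\end{align*}
Each has codomain of the form $Q\odot p_A$, so by Lemma~\ref{lem:univ} it may be
tested after composing with $Q\odot\ep_A$. By~\eqref{eq:slide}
and~\eqref{eq:lift}, the three equations then become
\begin{align*}
\ep_B\odot(Gx\circ\alpha_M)&=\ep_B\odot(\alpha_{M'}\circ Fx),\\
\ep_C\odot\bigl(G_\odot\circ(\alpha_N\odot\alpha_M)\bigr)
  &=\ep_C\odot(\alpha_{N\odot M}\circ F_\odot),\\
\ep_A\odot(G_U\circ U_{\alpha_A})&=\ep_A\odot(\alpha_{U_A}\circ F_U).
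\end{align*}
These hold by the naturality of $\alpha$ and~\eqref{eq:transf}.
\end{proof}

We use the following \textbf{basic operations} on transformations: identities
$1_F$, composition $q\odot p$, whiskering $Hp$ and $pK$ by functors, and tupling
$\langle p_1,\dots,p_n\rangle$ into a product. Products of transformations are
obtained by tupling and whiskering with projections. The same operations exist in
$\cDbl$.

\begin{lem}\label{lem:closure}
A basic operation, applied to lifts and to functors of double categories, yields
a lift of the result of the same operation in $\cDbl$. Its companion pairs are
those given by Propositions~\ref{prop:C} and~\ref{prop:CF}.
\end{lem}
\begin{proof}
We must verify~\eqref{eq:lift}. For identities, for tuples, and for $pK$ this is
immediate. Let $(p,\ep)$ lift $\alpha\colon F\to G$ and let $(q,\ep')$ lift
$\beta\colon G\to G'$. Then $(q\odot p)_M=(q_M\odot p_A)\circ(q_B\odot p_M)$, and
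\begin{align*}
(G'M\odot\ep_{q_A\odot p_A})\circ(q\odot p)_M
&=(G'M\odot\ep'_A)\circ q_M\circ(q_B\odot GM\odot\ep_A)\circ(q_B\odot p_M)\\
&=(\ep'_B\odot\beta_M)\circ(q_B\odot\ep_B\odot\alpha_M)\\
&=\ep_{q_B\odot p_B}\odot(\beta_M\circ\alpha_M)
\end{align*}
by~\eqref{eq:slide}, \eqref{eq:lift}, and interchange in turn. Finally
$(Hp)_M=H_\odot^{-1}\circ H(p_M)\circ H_\odot$, so~\eqref{eq:Fep} gives
\begin{align*}
(HGM\odot\ep_{Hp_A})\circ(Hp)_M
&=H\bigl((GM\odot\ep_A)\circ p_M\bigr)\circ H_\odot\\
&=H(\ep_B\odot\alpha_M)\circ H_\odot=\ep_{Hp_B}\odot H\alpha_M.\qedhere
\end{align*}
\end{proof}

\begin{defn}
A modification between lifts is \textbf{canonical} if its components are 2-cells
of $\cC(\lE)$.
\end{defn}

\begin{lem}\label{lem:canonical}
Between any two lifts of the same tight transformation there is a unique
canonical modification, and it is invertible.
\end{lem}
\begin{proof}
Let $(p,\ep)$ and $(p',\ep')$ lift $\alpha$. By Proposition~\ref{prop:C} there
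are unique 2-cells $\theta_A\colon p_A\to p'_A$ in $\cC(\lE)$, and they are
invertible. The modification axiom is
$(GM\odot\theta_A)\circ p_M=p'_M\circ(\theta_B\odot FM)$. Composing with
$GM\odot\ep'_A$ turns both sides into $\ep_B\odot\alpha_M$, so it holds by
Lemma~\ref{lem:univ}.
\end{proof}

A tight transformation has \textbf{loosely strong companions} if it has a
pseudonatural lift. The formula for $p_M$ in the proof of Lemma~\ref{lem:exist}
shows that this is the notion of~\cite{WHS19}. By Lemma~\ref{lem:canonical},
every lift of such a transformation is pseudonatural. By
Lemma~\ref{lem:closure}, these transformations are the 2-cells of a
sub-2-category $\fDblf$ of $\cDbl$ with the same objects, 1-cells, and finite
products.

\begin{rmk}\label{rmk:iso}
As noted in~\cite{WHS19}, an invertible $\alpha$ has loosely strong companions as
soon as all the $\alpha_A$ and $\alpha_A^{-1}$ have companions. Indeed, let $p$
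and $q$ lift $\alpha$ and $\alpha^{-1}$. The last two lemmas give
$q\odot p\cong1$ and $p\odot q\cong1$. Hence each $q_A$ is an equivalence,
$q_B\odot p_M$ is split monic, and $p_M\odot q_A$ is split epic. Whiskering with
an equivalence reflects both properties, so $p_M$ is invertible.
\end{rmk}

One more calculation is needed, to show that lifts restrict to the bicategories
of companions.

\begin{lem}\label{lem:Cp}
Let $p$ be a lift of $\alpha\colon F\to G$. The companion pairs $p_A$, and the
2-cells $p_M$ for companion pairs $M$, form a pseudonatural transformation
$\cC(F)\to\cC(G)$.
\end{lem}
\begin{proof}
It is enough to show that $p_M$ is a 2-cell of $\cC(\lE)$, since invertibility
and the axioms are then automatic. By the naturality of $\alpha$
and~\eqref{eq:transf},
\[
\ep_{GM}\circ\alpha_M=G_U^{-1}\circ\alpha_{U_B}\circ F\ep_M
=U_{\alpha_B}\circ\ep_{FM}.
\]
Therefore, by~\eqref{eq:lift} and interchange,
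\begin{align*}
\ep_{GM\odot p_A}\circ p_M
&=\ep_{GM}\circ(\ep_B\odot\alpha_M)
 =\ep_B\odot(U_{\alpha_B}\circ\ep_{FM})\\
&=\ep_B\circ(p_B\odot\ep_{FM})=\ep_{p_B\odot FM}.\qedhere
\end{align*}
\end{proof}

We can now say in what sense all diagrams of canonical modifications commute. A
\textbf{system} consists of some bicategories, some functors between finite
products of them, some pseudonatural transformations between composites of those
functors (projections and tuples being allowed), and some modifications between
derived transformations. Here a \textbf{derived transformation} is a formal
expression built from the given transformations and functors by the basic
operations. The \textbf{shape} of the system is the list of its symbols with
their formal sources and targets, together with a note of which modifications are
to be invertible. For instance, the data of a monoidal bicategory, before any
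axiom is imposed, are a system of a certain shape.

A \textbf{pasting} is a formal expression for a modification. It is built by
vertical and horizontal composition, whiskering, tupling, and taking inverses
from the given modifications and the following structural ones:
\begin{itemize}
\item identities, and the associators and unitors for $\odot$;
\item the functor constraints $Hq\odot Hp\to H(q\odot p)$ and $1_{HF}\to H1_F$;
\item the \textbf{interchangers} $qG\odot Hp\to Kp\odot qF$, for
  $p\colon F\to G$ and $q\colon H\to K$, whose components are the
  pseudonaturality 2-cells $q_{p_A}$.
\end{itemize}
We require a pasting to make sense in \emph{every} system of the given shape, and
we call two pastings \textbf{parallel} if they have the same source and the same
target in every such system. This excludes coincidences like that of
Example~\ref{eg:centre}.

\begin{thm}[Coherence for companions]\label{thm:coherence}
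Consider a system whose bicategories and functors are obtained by applying $\cL$
to double categories and their functors. Suppose that its transformations are
lifts of tight transformations with the same formal sources and targets, so that
by Lemma~\ref{lem:closure} every derived transformation is a lift. Suppose also
that its modifications are canonical. Then every pasting is canonical, and
parallel pastings are equal.
\end{thm}
\begin{proof}
We build a second system of the same shape, with each $\cL(\lD)$ replaced by
$\cC(\lD)$. Its functors are given by Proposition~\ref{prop:CF} and its
transformations by Lemma~\ref{lem:Cp}. The components of a derived transformation
in this system are exactly the companion pairs assigned to it by
Lemma~\ref{lem:closure}. So the components of the given modifications, being
canonical, are 2-cells of the second system. They form invertible modifications
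there by Proposition~\ref{prop:C}.

The functors $J$ are strict, preserve products, and commute with all the given
functors, transformations, and modifications. By induction on expressions, they
carry the components of any pasting in the second system to its components in the
first. Since $J$ is the identity on objects, this accounts for every component,
so the pasting is canonical. Parallel pastings are equal in the second system by
Proposition~\ref{prop:C}, and hence in the first.
\end{proof}

\section{Lifting monoidal structure}\label{sec:monoidal}

We now fix $\cX$, $v$, and $w$, and write $\cK=\cX_{vw}\fDblf$ and
$\fM=\cX_{vw}\fBicat$. A \textbf{locally cubical bicategory}~\cite{GG09} is a
bicategory enriched in $\cDbl$. It has objects, 1-cells, tight and loose 2-cells,
and square 3-cells, and its composition along objects is associative and unital
up to invertible tight transformations.

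The domain $\cK$ is just the strict 2-category of pseudomonoids of kind $\cX$ in
$\fDblf$, with morphisms of kind $v$. Its 2-cells are regarded as loose, and its
tight 2-cells and 3-cells are identities. Thus $w$ has no effect on $\cK$, and
its sylleptic objects are the same as its symmetric ones.

Of the codomain $\fM$ we need to know the data of its cells, but only the general
form of their axioms. The definitions are those of~\cite{Gur13,McC00,GG09}, as
collected in~\cite[\S5]{WHS19}. An object is a bicategory with functors $\ten$
and $I$, a 1-cell is a functor $F$, and a loose 2-cell is a pseudonatural
transformation $\beta\colon F\to G$, each with further data. The structural
transformations have components
\begin{gather*}
a\colon(A\ten B)\ten C\to A\ten(B\ten C),\qquad
l\colon I\ten A\to A,\qquad r\colon A\ten I\to A,\\
\sigma\colon A\ten B\to B\ten A,\qquad
\chi\colon FA\ten FB\to F(A\ten B),\qquad \iota\colon I\to FI.
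\end{gather*}
The first four come with adjoint inverses
$a^\bullet,l^\bullet,r^\bullet,\sigma^\bullet$, and hence with unit and counit
modifications. The remaining modifications are as follows, with subscripts
omitted and $\odot$ written as juxtaposition.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{l|c|l}
\text{monoidal bicategory}
 &\pi & (1\ten a)\,a\,(a\ten1)\to a\,a\\
 &\mu & (1\ten l)\,a\,(r^\bullet\ten1)\to 1\\
 &\lambda & l\ten1\to l\,a\\
 &\rho & 1\ten r^\bullet\to a\,r^\bullet\\
\quad\text{if braided}
 &\mathsf R & a\,\sigma\,a\to(1\ten\sigma)\,a\,(\sigma\ten1)\\
 &\mathsf S & a^\bullet\,\sigma\,a^\bullet\to
      (\sigma\ten1)\,a^\bullet\,(1\ten\sigma)\\
\quad\text{if sylleptic or symmetric}
 &\upsilon & 1\to\sigma\,\sigma\\ \hline
\text{lax monoidal functor}
 &\omega & (Fa)\,\chi\,(\chi\ten1)\to\chi\,(1\ten\chi)\,a\\
 &\gamma & (Fl)\,\chi\,(\iota\ten1)\to l\\
 &\delta & Fr^\bullet\to\chi\,(1\ten\iota)\,r^\bullet\\
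\quad\text{if braided, sylleptic, or symmetric}
 &u & \chi\,\sigma\to(F\sigma)\,\chi\\ \hline
\text{lax monoidal transformation}
 &\Pi & \chi^G\,(\beta\ten\beta)\to\beta\,\chi^F\\
 &\mathsf M & \iota^G\to\beta\,\iota^F
\end{array}
\]
All but the last two are invertible. For $v=c$, the transformations $\chi$ and
$\iota$ are reversed, and the boundaries become the corresponding diagrams for
colax functors. For $v=p$, a functor has both structures, related by adjoint
equivalences under which the modifications are mates. For $w=c$ the modifications
$\Pi$ and $\mathsf M$ are reversed, and for $w=p$ they are invertible.

The tight 2-cells of $\fM$ are the monoidal icons. We only need those whose
underlying icon is an identity, which we call \textbf{plain}. A plain icon
compares two monoidal structures on one functor, and consists of modifications
$\Sigma\colon\chi\to\chi'$ and $\mathsf N\colon\iota\to\iota'$. A 3-cell with
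plain sides consists of a modification $\beta\to\beta'$ from its top to its
bottom. The first feature of the definitions that we use is this.
\begin{itemize}
\item[(A)] Each axiom imposed on any of the data above is an equation between
  parallel pastings.
\end{itemize}
Indeed, each is displayed as a pair of diagrams at an arbitrary tuple of objects.
Their regions are given modifications or their mates, pseudonaturality 2-cells,
and constraints of bicategories and functors, possibly with functors applied to
them. Statement (A) also covers the triangle identities, and the mate conditions
for $v=p$.

Composition in $\fM$ is as follows. Identity 1-cells have identity $\chi$ and
$\iota$, and the composite $GF$ of two 1-cells has
\begin{equation}\label{eq:composite}
\chi^{GF}=G\chi^F\odot\chi^G(F\times F),\qquad
\iota^{GF}=G\iota^F\odot\iota^G,
\end{equation}
with the factors in the opposite order for colax structures. The loose
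identities, the loose composites, and the composite of $\alpha\colon F\to F'$
with $\beta\colon G\to G'$ along an object have underlying transformations
\begin{equation}\label{eq:composite2}
1_F,\qquad \beta'\odot\beta,\qquad \beta*\alpha=\beta F'\odot G\alpha.
\end{equation}
The second feature that we use concerns everything else.
\begin{itemize}
\item[(B)] Identities and composites of plain icons are plain, as are the icons
  expressing the associativity and unit laws for 1-cells. Every modification in
  an identity, a composite, or a constraint cell formed from the cells above is
  defined as a pasting of their data.
\end{itemize}
Thus $\omega^{GF}$ is pasted from $G\omega^F$, $\omega^G$, and structural
modifications, and likewise for $\gamma$, $\delta$, $u$, and the units and
counits. The modifications $\Pi$, $\mathsf M$, $\Sigma$, $\mathsf N$ of a
composite are pasted in the same way from those of its factors, and so are
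composites of 3-cells. The constraint cells use structural modifications only.
For example, the two values of $\chi$ on a triple composite $HGF$ are compared by
$H_\odot$ and an associator.

\begin{rmk}
Sources differ over bracketings, the directions of invertible cells, the use of
mates, and the choice of formula for $\beta*\alpha$. In~\cite{WHS19}, moreover,
whiskering is expressed as $*$ with an identity. None of this affects (A) or (B),
so what follows applies to each convention as it stands.
\end{rmk}

We pass from $\cK$ to $\fM$ through an intermediate structure in which the
choices of companions are recorded.

\begin{defn}
A cell of $\cK$ is \textbf{equipped} when its boundary is equipped and a lift has
been chosen for each tight transformation among its own data. For an object these
are the constraints and their inverses. For a 1-cell they are $\chi$ and $\iota$,
with their inverses if $v=p$. For a 2-cell there is only the transformation
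itself.
\end{defn}

\begin{lem}\label{lem:E}
The equipped objects, 1-cells, and 2-cells of $\cK$ are the objects, 1-cells, and
loose 2-cells of a locally cubical bicategory $\fE$. In each of its
hom-double-categories, two 1-cells are joined by one tight 2-cell if they have
the same underlying cell of $\cK$, and by none otherwise. Two loose 2-cells are
joined by a 3-cell according to the same rule.
\end{lem}
\begin{proof}
Define identities and composites of equipped cells as in $\fM$, using
\eqref{eq:composite} and~\eqref{eq:composite2}. By Lemma~\ref{lem:closure}, the
results are equipments of the corresponding identities and composites in $\cK$.
The two categories making up each hom-double-category are equivalence relations.
Sources, targets, identities, and composites respect these relations, and hence
are functors. Since $\cK$ is a strict 2-category, the two sides of each
associativity, unit, or interchange law are related, which supplies a unique and
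invertible constraint cell. Naturality and coherence hold because every diagram
in an equivalence relation commutes.
\end{proof}

\begin{prop}\label{prop:R}
Each cell $x$ of $\fE$ determines a cell $R(x)$ of $\fM$ of the same sort, whose
bicategories and functors are obtained by applying $\cL$, whose transformations
are the chosen lifts, whose icons are plain, and whose modifications are all
canonical. The assignment $R$ strictly preserves identities, composites, and
constraint cells.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:closure}, the source and target of each required modification
are lifts of the tight transformations denoted by the same expressions, with
$(-)^\bullet$ read as the inverse. In each case these two tight transformations
are equal:
\begin{itemize}
\item for units and counits, by the definition of an inverse;
\item for $\pi$, $\mu$, $\mathsf R$, $\mathsf S$, and $\upsilon$, by the
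  pentagon, triangle, hexagon, and symmetry axioms;
\item for $\lambda$ and $\rho$, because these two further triangles commute in
  every monoidal category~\cite{Kel64}, and so in $\lD_0$ and $\lD_1$;
\item for $\omega$, $\gamma$, $\delta$, and $u$, by the axioms of a (braided) lax
  or colax monoidal functor;
\item for $\Pi$ and $\mathsf M$, by the axioms of a monoidal transformation;
\item for $\Sigma$, $\mathsf N$, and 3-cells, by the definition of $\fE$.
\end{itemize}
So Lemma~\ref{lem:canonical} provides a unique canonical modification, in
whichever direction is wanted, and it is invertible. The data of $R(x)$ and of
its boundary now form a system as in Theorem~\ref{thm:coherence}. By (A), all the
axioms hold.

Next, apply the formula for an identity, a composite, or a constraint cell of
$\fM$ to cells $R(x_1),\dots,R(x_n)$. Let $x$ be the result of the same operation
on $x_1,\dots,x_n$ in $\fE$. The formula produces the functors and
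transformations of $R(x)$, by the definition of composition in $\fE$. By (B), any
icons that it produces are plain, and its modifications are pastings. These are
canonical by Theorem~\ref{thm:coherence}, so by uniqueness they are the
modifications of $R(x)$. The formula therefore yields exactly $R(x)$, which in
particular is a well-defined cell of $\fM$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:objects}]
The hypothesis says that $\lD$ can be equipped. Apply $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a lift of every 2-cell of $\fDblf$. This assigns to each object, 1-cell,
and 2-cell $x$ of $\cK$ an equipped cell $sx$, compatibly with boundaries. Let
$s$ send the identity tight 2-cells and 3-cells of $\cK$ to identities. To make
$s\colon\cK\to\fE$ a functor of locally cubical bicategories, we need first the
invertible globular 3-cells
\[ s\beta'\odot s\beta\to s(\beta'\beta),\qquad 1_{sF}\to s(1_F) \]
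that make it a functor on each hom-double-category. We then need invertible tight
transformations comparing composites and identities along objects. Their
components are tight 2-cells and 3-cells
\begin{gather*}
(sG)(sF)\to s(GF),\qquad s\beta*s\alpha\to s(\beta*\alpha),\\
\mathrm{id}_{s\lD}\to s(\mathrm{id}_{\lD}),\qquad
1_{\mathrm{id}_{s\lD}}\to s(1_{\mathrm{id}_{\lD}}).
\end{gather*}
In all six cases the two ends have the same underlying cell of $\cK$, so by
Lemma~\ref{lem:E} the required cell exists uniquely and is invertible. Every
axiom for these data equates parallel tight 2-cells or parallel 3-cells of $\fE$,
and so holds.

Since $R$ is strict, it carries these data and equations to those of a functor
$Rs\colon\cK\to\fM$. The same argument with all monoidal structure omitted gives
the functor $\cL\colon\fDblf\to\fBicat$, which sends a transformation to its
chosen lift and has canonical constraints. Forgetting the monoidal structure
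takes $Rs$ to this functor.
\end{proof}

\section{Examples}\label{sec:examples}

We close by following one axiom through the argument, and then applying the
theorem in a familiar case. Many further applications can be found
in~\cite[\S6]{WHS19}.

\begin{eg}
The largest axiom of a monoidal bicategory equates, for each five objects, the
two halves of an associahedron. Its edges are 1-cells such as
$(a_{A,B,C}\ten U_D)\ten U_E$, which are companion pairs by
Proposition~\ref{prop:CF}. Six of its nine faces are components of $\pi$, two of
them tensored with an identity. These lie in $\cC(\lD)$ by the choice of $\pi$
and Proposition~\ref{prop:CF}. The other three are pseudonaturality 2-cells of
$a$ at triples such as $(a_{A,B,C},U_D,U_E)$, which lie in $\cC(\lD)$ by
Lemma~\ref{lem:Cp}. The constraints of $\odot$ and $\ten$ needed to paste the
faces together lie there too. The two halves are thus parallel 2-cells of
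$\cC(\lD)$, and we never need to know how the faces are arranged.
\end{eg}

\begin{eg}
Spans in a category with finite limits form a symmetric monoidal double category,
in which a morphism $f$ has the span $(1,f)$ as a companion. A functor preserving
finite limits induces a strong symmetric monoidal functor of these double
categories. All the constraints involved are invertible, so they have loosely
strong companions by Remark~\ref{rmk:iso}. We therefore obtain symmetric monoidal
bicategories of spans, and strong symmetric monoidal functors between them. The
composite of two such functors is compared with the functor induced by the
composite by an invertible plain icon, whose components are the unique
isomorphisms between companions of the same morphism.
\end{eg}

\end{document}
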